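\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\def\Lie{\operatorname{Lie}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}

\title{On the irreducible components of the unipotent commuting variety
of a semisimple group in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semisimple group over an algebraically closed field of
characteristic $p\geq 0$. We prove that the variety of pairs of commuting
unipotent elements of $G$ is equidimensional of dimension $\dim G$, and we
determine its irreducible components. For good $p$, this amounts to a theorem
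of Premet. For bad $p$, distinguished classes no longer suffice, and the
components are indexed by the elliptic $p$-elements of the component groups of
unipotent centralizers. The proof is case-free, and proceeds by induction on
centralizers of semisimple elements. Finally, by means of the generalized
Springer correspondence, we count the components in every type. In type $E_8$
there are $39$, $21$ and $16$ of them for $p=2$, $3$ and $5$, against $11$ in
good characteristic.
\end{abstract}

\medskip 2020 Mathematics Subject Classification~~ 20G15, 14L30, 20C33

\section{Introduction and notations}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and $G$
a connected semisimple group over $k$, of dimension $n$ and with Lie algebra
$\g$. The {\it unipotent commuting variety} of a connected reductive group $M$
is
$$
\U(M)=\{(u,v)\in M\times M \ ; \ u,v \mbox{ unipotent},\ uv=vu\}.
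$$
Since $\U(M)=\U([M,M])$, it is enough to study semisimple groups.

In characteristic zero, Richardson \cite{Ri} showed that the variety of all
commuting pairs of $\g$, or of a simply connected $G$, is irreducible. The
variety of commuting nilpotent pairs is usually reducible. Baranovsky \cite{Ba}
conjectured that it is equidimensional, with components indexed by the
distinguished nilpotent orbits. The following is known.
\begin{itemize}
\item[-] Baranovsky proved his conjecture for $\mathrm{sl}_m$, using the
irreducibility of the punctual Hilbert scheme of the plane.
\item[-] Premet \cite{Pr} proved it in general, and extended it to good
characteristic. Through a Springer isomorphism, this describes $\U(G)$ when $p$
is good.
\item[-] Guralnick and Roman \cite{GR} showed that the case of good
characteristic can be deduced from that of characteristic zero.
\item[-] In bad characteristic, Premet \cite[4.3]{Pr} estimated the dimension
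of the nilpotent commuting variety, and Roman \cite{Ro} studied this variety
for $\mathrm{sp}_{2m}$ and $p=2$. These results do not transfer to $\U(G)$,
since Springer isomorphisms are no longer available.
\end{itemize}

For bad $p$, it has remained open, to our knowledge, whether $\U(G)$ is
equidimensional and what its components are. Premet's proof uses the
Bala--Carter theory and a linear action of $\mathrm{GL}_2$ on pairs, both of
which are lost here. Even his parametrization of the components becomes false
(Section~\ref{final}). It is easy to see that $\dim\U(G)=n$, and the main
difficulty is to exclude components of smaller dimension.

In this paper, we solve the problem for all $G$ and all $p$. We prove that
every irreducible component of $\U(G)$ has dimension $n$. The components
correspond to the conjugacy classes of pairs $(u,c)$, where $u$ is unipotent
and $c$ is an elliptic element of $p$-power order in the component group of
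$Z_G(u)$ (Theorem~\ref{main}). We then give a uniform formula for their number
(Theorem~\ref{count}), and evaluate it in every type.

Our argument has features in common with the method used by Sabourin and Yu \cite{SY}, after
Richardson, for the commuting variety of
$(\mathrm{so}_{m+2},\mathrm{so}_m\times\mathrm{so}_2)$. An induction on
centralizers of semisimple elements leaves them with the commuting pairs lying
over a distinguished nilpotent orbit. They show that these do not form a
component by moving them in a semisimple direction, which produces a family of
larger dimension. We also enlarge the set of pairs lying over a unipotent class
by semisimple directions, gaining one dimension for each. We then run an
induction in the opposite direction, letting the centralizer of the semisimple parts grow step
by step. Unless the given pair lies in a suitable Levi subgroup, the next step
can be made at the cost of a single dimension.

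This last point is modelled on the theorem of Gaffney and Lazarsfeld on
ramification loci \cite{GL}, and on its use for punctual Hilbert schemes
\cite{Ga}. Elliptic elements of component groups were compared with elliptic
elements of Weyl groups, in characteristic zero, by Reeder \cite{Re}. The idea
of making such a comparison by specializing the orthogonality relations of
Green functions can be found in the work of Ciubotaru and He \cite{CH}.

We fix a Borel subgroup $B=TU$ of $G$, and denote by $W$ the Weyl group and by
$U_\alpha$ the root subgroups. The Jordan decomposition is written $g=g_sg_u$.
Varieties and centralizers are reduced, and $G$ acts on pairs by simultaneous
conjugation. A {\it Levi subgroup} is the centralizer $L$ of a torus. We then
have $L=Z_G(Z(L)^\circ)$, and we set $\rho(L)=\dim Z(L)$. The following facts
hold for every $p$.
\begin{itemize}
\item[(F1)] A connected reductive group has finitely many unipotent classes
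\cite{L1}.
\item[(F2)] A unipotent subgroup of a connected reductive group lies in a Borel
subgroup \cite[30.4]{Hu}.
\item[(F3)] For $S\subset T$, the group $Z_G(S)^\circ$ is reductive, has Lie
algebra $\g^S$, and is generated by $T$ and the $U_\alpha$ with $\alpha(S)=1$.
For $s$ semisimple, $Z_G(s)^\circ$ contains $s$ and the unipotent elements of
$Z_G(s)$ \cite[11.12]{Bo}, and $Z_G(s)$ is connected if $G$ is simply connected
\cite[8.1]{St2}.
\item[(F4)] In a connected solvable group, commuting semisimple elements lie in
a common maximal torus, and their centralizer is connected \cite[10.6]{Bo}.
\item[(F5)] The quotient map $T\to T/W$ extends to a morphism $\chi:G\to T/W$
such that $\chi(g)=\chi(h)$ if and only if $g_s$ and $h_s$ are conjugate
\cite[\S6]{St1}.
\end{itemize}

Elliptic pairs are introduced in Section~\ref{elliptic}. In
Section~\ref{families}, we study how the centralizer of the semisimple parts
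varies in a family of commuting pairs. The components of $\U(G)$ are determined
in Section~\ref{components} and counted in Section~\ref{number}, and the
numerical results are given in Section~\ref{computations}.

\section{Elliptic pairs}\label{elliptic}

For $u\in G$ unipotent, set $A(u)=Z_G(u)/Z_G(u)^\circ$. We regard an element
$c\in A(u)$ as a connected component of $Z_G(u)$, and we set
$$
C(u,c)=\overline{G.(\{u\}\times c)}\subset G\times G .
$$

\begin{lemma}\label{cover}
The sets $C(u,c)$ are irreducible of dimension $n$ and finite in number. Their
union is the set of commuting pairs whose first entry is unipotent. Moreover,
$C(u,c)=C(u',c')$ if and only if $(u,c)$ and $(u',c')$ are conjugate.
\end{lemma}
\begin{proof}
The irreducible constructible set $G.(\{u\}\times c)$ projects onto the class
of $u$ with fibres of dimension $\dim Z_G(u)$, so it has dimension $n$. Two
such sets with the same closure must meet, and the corresponding pairs are then
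conjugate. The rest follows from (F1).
\end{proof}

Let $H=Z_G(u)$, let $B_H$ be a Borel subgroup of $H^\circ$, and let
$T_H=B_H/R_u(B_H)$. Any $c\in A(u)$ contains an element $v$ normalizing $B_H$,
and $v$ is unique modulo $B_H$. It induces an automorphism $\gamma$ of finite
order of the torus $T_H$.

We say that $(u,c)$ is {\it elliptic} if $\gamma$ fixes no non-zero cocharacter
of $T_H$. In this case $H^\circ=B_H$, because $\gamma$ fixes the sum of the
positive coroots of $H^\circ/R_u(H^\circ)$. We say that $(u,c)$ is
{\it $p$-elliptic} if, in addition, the order of $c$ is a power of $p$ (this
means $c=1$ when $p=0$). Note that $(u,1)$ is elliptic exactly when $H^\circ$
is unipotent, that is, when $u$ is distinguished.

\begin{lemma}\label{constant}
The pair $(u,c)$ is elliptic if and only if $\chi$ is constant on $c$. It is
$p$-elliptic if and only if $c$ consists of unipotent elements.
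\end{lemma}
\begin{proof}
Let $e$ be the order of $c$, and $v$ as above. Then $v^e\in B_H$ and
$\gamma^e=1$. For $b\in B_H$, the image of $(bv)^e$ in $T_H$ is
$\nu(\bar b)\,\overline{v^e}$, where
$$
\nu(t)=t\,\gamma(t)\cdots\gamma^{e-1}(t).
$$
The homomorphism $\nu$ is trivial if and only if $(u,c)$ is elliptic. Moreover,
the restriction of $\chi$ to $B_H$ factors through a map $T_H\to T/W$ with
finite fibres.

If $\nu$ is non-trivial, then $\chi(w^e)$ takes infinitely many values for
$w\in c$, so $\chi$ is not constant on $c$. If $\nu$ is trivial, then $c=B_Hv$
and $\chi(w^e)$ does not depend on $w\in c$. Thus $\chi$ takes finitely many
values on the connected set $c$, and is constant.

Finally, $c$ contains a unipotent element if and only if its order is a power
of $p$, by the Jordan decomposition in $H$. The second assertion therefore
follows from the first.
\end{proof}

\section{Levi subgroup associated to a family of commuting pairs}
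\label{families}

Let $\B$ be the set of commuting pairs contained in some Borel subgroup of $G$.
It is closed because $G/B$ is projective, and it contains $\U(G)$ by (F2). For
$z=(u,v)\in\B$, set
$$
M(z)=Z_G(u_s,v_s)^\circ .
$$
Suppose that $z\in B\times B$, with image $(t_1,t_2)$ in $T\times T$. By (F4),
$(u_s,v_s)$ is $B$-conjugate to $(t_1,t_2)$, and $u,v\in M(z)$. So $M(z)$ is
conjugate to the group generated by $T$ and the $U_\alpha$ with
$\alpha(t_1)=\alpha(t_2)=1$. We also have
\begin{equation}\label{kernel}
\Lie M(z)=\ker(\Ad u-1)^n\cap\ker(\Ad v-1)^n .
\end{equation}

By a {\it family}, we mean a closed irreducible subset $Y$ of $\B$ which meets
$\U(G)$. We denote by $Y^\circ$ the set of points of $Y$ at which $\dim M(z)$
is minimal. It is open in $Y$ by (\ref{kernel}).

\begin{lemma}\label{levi}
Let $Y$ be a family. There is a Levi subgroup $L\supset T$ with the following
properties, where $\rho(Y)$ denotes $\rho(L)$.
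\begin{enumerate}
\item If $z=(u,v)\in Y^\circ$, then $M(z)$ is conjugate to $L$, and
$u_s,v_s\in Z(M(z))^\circ$.
\item If $Y'\subset Y\setminus Y^\circ$ is a family, then $\rho(Y')<\rho(Y)$.
\item Every irreducible component of $Y\cap\U(G)$ has dimension at least
$\dim Y-2\rho(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $\{(z,gB)\in Y\times G/B \ ; \ g^{-1}.z\in B\times B\}$ is proper
over $Y$ and maps onto $Y$. So one of its irreducible components, say
$\widetilde Y$, maps onto $Y$. Reducing $g^{-1}.z$ modulo $U$ defines a
morphism $\widetilde Y\to T\times T$. Its image $S$ is irreducible and contains
$(1,1)$.

Let $\Psi$ be the set of roots which are trivial on both entries of every point
of $S$, and let $D=(\bigcap_{\alpha\in\Psi}\ker\alpha)^\circ$. Since $S$ is
connected and contains $(1,1)$, we have $S\subset D\times D$. It follows that
the roots of $L=Z_G(D)$ are exactly the elements of $\Psi$, and that
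$D=Z(L)^\circ$.

Thus $M(z)$ contains a conjugate of $L$ for every $z\in Y$. At a general point
of $S$, no root outside $\Psi$ is trivial on both entries. Hence equality holds
precisely for $z\in Y^\circ$, which proves part 1.

In part 2, the Levi subgroup associated to $Y'$ strictly contains a conjugate
of $L$, so its centre has smaller dimension. For part 3, the image of $Y$ under
$\chi\times\chi$ lies in that of $D\times D$, so it has dimension at most
$2\rho(Y)$. The set $Y\cap\U(G)$ is a fibre of this morphism.
\end{proof}

We now enlarge the sets $C(u,c)$ by semisimple directions.

\begin{lemma}\label{enlarge}
Every point of $\U(G)$ belongs to a family $Y$ such that $\dim Y=n+\rho(Y)$.
\end{lemma}
\begin{proof}
Let $(u,w)$ be a commuting pair with $u$ unipotent, and let $M=Z_G(w_s)^\circ$.
By (F3) and (F2), $u$ and $w_u$ lie in a Borel subgroup of $M$. This subgroup
contains $Z(M)$, and in particular $w_s$. Therefore
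\begin{equation}\label{inB}
(su,w)\in\B \quad\mbox{for all } s\in Z(M).
\end{equation}

The given point lies in some $C=C(u,c)$, which is a family by (\ref{inB}). Let
$L$ be the associated Levi subgroup, and $D=Z(L)^\circ$. By Lemma~\ref{levi},
the set $X=\{z\in C^\circ \ ; \ M(z)=L\}$ satisfies $G.X=C^\circ$. It consists
of the points $(u',w)$ of $C^\circ\cap(L\times L)$ such that $w$ is unipotent
modulo $D$, so it is closed in $C^\circ$. Choose an irreducible component $X_0$
of $X$ such that $G.X_0$ is dense in $C$, and set
$$
\Sigma=\{(z,s) \ ; \ z\in G.X_0,\ s\in Z(M(z))^\circ\}.
$$
This set is the image of $G\times X_0\times D$ under a morphism, so it is
irreducible and constructible. Projecting onto $G.X_0$, we see that its
dimension is $n+\rho(L)$.

The morphism $\Sigma\to G\times G$, $((u',w),s)\mapsto(su',w)$, takes its
values in $\B$ by (\ref{inB}). It is injective by the uniqueness of the Jordan
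decomposition. The closure $Y$ of its image is therefore a family of dimension
$n+\rho(L)$ which contains $C$. Since $M(su',w)=M(u',w)$, we have
$\rho(Y)=\rho(L)$.
\end{proof}

Let $L\supset T$ be a Levi subgroup with root system $\Psi$. Denote by
$E_L\in\End(\g)$ the projector onto $\Lie L$ with kernel
$\bigoplus_{\alpha\notin\Psi}\g_\alpha$. The group $G$ acts on $\End(\g)$ by
conjugation, and we write $G_E$ for the stabilizer of $E$.

\begin{lemma}\label{projector}
The orbit $\mathcal{O}=G.E_L$ is closed in $\End(\g)$, and
$G_{E_L}^\circ=L$. The set
$$
\Gamma=\{(E,u,v)\in\mathcal{O}\times G\times G \ ; \ u,v\in G_E^\circ\}
$$
is closed in $\End(\g)\times G\times G$.
\end{lemma}
\begin{proof}
The kernel of $E_L$ is the sum of the non-trivial weight spaces of
$Z(L)^\circ$, so $L$ fixes $E_L$. In particular, $B.E_L=U.E_L$. This set is
closed, being an orbit of a unipotent group in an affine variety. As $G/B$ is
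projective, $\mathcal{O}$ is closed.

The group $G_{E_L}^\circ$ is generated by $T$ and the root subgroups which it
contains \cite[13.20]{Bo}. Suppose that it contains $U_\alpha$ with
$\alpha\notin\Psi$. Then $\operatorname{ad}\g_\alpha$ preserves the image and
the kernel of $E_L$, whence
$$
[\g_\alpha,\Lie T]=0 \quad\mbox{and}\quad [\g_\alpha,\g_{-\alpha}]=0 .
$$
This means that $\alpha$ and $\alpha^\vee$ both have zero differential. So
$p>0$, and $p^2$ divides $\langle\alpha,\alpha^\vee\rangle=2$, which is
impossible.

The orbit map $G\to\mathcal{O}$ is flat, so the surjection
$G\times G\times G\to\mathcal{O}\times G\times G$ is open. The inverse image of
$\Gamma$ is the closed set $\{(g,z) \ ; \ g^{-1}.z\in L\times L\}$. Hence
$\Gamma$ is closed.
\end{proof}

\begin{proposition}\label{purity}
Let $Y$ be a family with associated Levi subgroup $L$, and let $z\in Y$.
Suppose that no irreducible component of $Y\setminus Y^\circ$ containing $z$
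has codimension one in $Y$. Then $z$ is contained in a conjugate of $L$.
\end{proposition}
\begin{proof}
For $y=(u,v)\in Y^\circ$, we have
$$
\g=\Lie M(y)\oplus\bigl((\Ad u-1)^n\g+(\Ad v-1)^n\g\bigr).
$$
In view of (\ref{kernel}), the two summands are the kernel and the image of
linear maps of constant rank on the reduced variety $Y^\circ$. So they form
subbundles, and the projector $E(y)$ onto the first summand defines a morphism
$E:Y^\circ\to\End(\g)$. By the proof of Lemma~\ref{levi}, there exists $g\in G$
such that $M(y)=gLg^{-1}$ and $E(y)=g.E_L$. As $u,v\in M(y)$, we obtain
$(E(y),y)\in\Gamma$.

Let $V$ be an open neighbourhood of $z$ in $Y$ such that $V\setminus Y^\circ$
has codimension at least two, and let $\pi:V'\to V$ be the normalization. Since
$\pi$ is finite, the complement of $\pi^{-1}(Y^\circ)$ has codimension at least
two in the normal variety $V'$. Thus $E\circ\pi$ extends to a morphism
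$E':V'\to\End(\g)$. By Lemma~\ref{projector}, $(E',\pi)$ maps all of $V'$ into
$\Gamma$. It remains to evaluate at a point above $z$.
\end{proof}

\section{The irreducible components}\label{components}

For $z\in\U(G)$, let $r(z)$ be the largest value of $\rho(L)$ over the Levi
subgroups $L$ containing $z$. In other words, $r(z)$ is the rank of $Z_G(z)$.

\begin{proposition}\label{lower}
The dimension of $\U(G)$ at $z$ is at least $n-r(z)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{enlarge}, there are families $Y$ containing $z$ such that
$\dim Y\geq n+\rho(Y)$. Choose one for which $\rho(Y)$ is minimal.

Suppose that $Y\setminus Y^\circ$ has an irreducible component $Y'$ of
codimension one in $Y$ which contains $z$. Then $Y'$ is a family, and
$\rho(Y')\leq\rho(Y)-1$ by Lemma~\ref{levi}. So $\dim Y'\geq n+\rho(Y')$,
contrary to the choice of $Y$.

Proposition~\ref{purity} therefore applies, and gives $\rho(Y)\leq r(z)$. By
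part 3 of Lemma~\ref{levi}, the dimension of $Y\cap\U(G)$ at $z$ is at least
$$
\dim Y-2\rho(Y)\geq n-\rho(Y)\geq n-r(z).\qedhere
$$
\end{proof}

\begin{lemma}\label{upper}
If $L\neq G$ is a Levi subgroup, then $\dim G.\U(L)\leq n-\rho(L)-1$.
\end{lemma}
\begin{proof}
Lemma~\ref{cover}, applied to $[L,L]$, gives $\dim\U(L)\leq\dim L-\rho(L)$. So
it suffices to show that every non-empty fibre of the morphism
$G\times\U(L)\to\U(G)$ has dimension at least $\dim L+1$. By equivariance, we
may consider the fibre over a point $z\in\U(L)$.

By (F2), $z$ lies in a Borel subgroup of $L$. We may thus choose $B=TU$ so that
$L$ is a standard Levi subgroup and $z\in U\times U$. Some simple root is not a
root of $L$. Let $\beta$ be the highest root of the irreducible component of
the root system which contains it. Then $U_\beta\cap L=\{1\}$, and $U_\beta$ is
central in $U$, so it fixes $z$. The fibre over $z$ contains the points
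$(xl,\,l^{-1}.z)$ with $x\in U_\beta$ and $l\in L$, and these form a set of
dimension $\dim L+1$.
\end{proof}

\begin{theorem}\label{main}
In every characteristic, $\U(G)$ is equidimensional of dimension $\dim G$. The
map $(u,c)\mapsto C(u,c)$ induces a bijection from the set of conjugacy classes
of $p$-elliptic pairs onto the set of irreducible components of $\U(G)$.
\end{theorem}
\begin{proof}
Let $Z$ be an irreducible component of $\U(G)$.
\vskip0.5em

1. The function $r(z)$ takes finitely many values. So there are an integer $r$
and a dense subset of $Z$ whose points satisfy $r(z)=r$ and lie on no other
component. By Proposition~\ref{lower}, $\dim Z\geq n-r$.
\vskip0.5em

2. This dense subset is contained in the union of the sets $G.\U(L)$ with
$\rho(L)=r$, and there are finitely many conjugacy classes of Levi subgroups.
If $r>0$, Lemma~\ref{upper} gives $\dim Z\leq n-r-1$, a contradiction. Hence
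$r=0$ and $\dim Z\geq n$.
\vskip0.5em

3. By Lemma~\ref{cover}, $Z$ is contained in some $C(u,c)$, which is
irreducible of dimension $n$. So $Z=C(u,c)$. Thus $c$ consists of unipotent
elements, and $(u,c)$ is $p$-elliptic by Lemma~\ref{constant}.
\vskip0.5em

4. Conversely, if $(u,c)$ is $p$-elliptic, then $C(u,c)$ is a closed
irreducible subset of $\U(G)$ of dimension $n$, hence a component. Injectivity
is part of Lemma~\ref{cover}.
\end{proof}

\begin{remark}\label{good}
If $p$ is zero or good, every element of $A(u)$ is represented by a semisimple
element \cite[III.3.15]{SS}. The $p$-elliptic pairs are then the pairs $(u,1)$
with $u$ distinguished, and we recover the group version of Premet's theorem.
\end{remark}

\section{The number of components}\label{number}

Denote by $N(G)$ the number of irreducible components of $\U(G)$. A central
isogeny induces a finite bijective morphism of unipotent commuting varieties.
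Indeed, it is bijective on unipotent elements, and if $u,v$ are unipotent and
$uvu^{-1}=av$ with $a$ central, then $a=1$. So $N(G)$ depends only on $p$ and
on the root system, and it is multiplicative on products.

In this section, we assume that $p>0$, that $k=\overline{\mathbb{F}}_p$, and
that $G$ is simply connected. Let $e(G)$ be the number of conjugacy classes of
elliptic pairs. We shall compute it in two ways. Recall that a semisimple
element $s$ is {\it isolated} if $Z_G(s)$ is semisimple.

\begin{lemma}\label{isolated}
We have $e(G)=\sum_s N(Z_G(s))$, where $s$ runs over the isolated semisimple
elements of $G$ up to conjugacy.
\end{lemma}
\begin{proof}
For $s$ semisimple, let $V_s$ be the closed set of commuting pairs $(u,v)$ with
$u$ unipotent and $\chi(v)=\chi(s)$. By Lemmas~\ref{cover} and \ref{constant},
$\dim V_s\leq n$, and $e(G)$ is the total number of $n$-dimensional components
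of the different sets $V_s$.

The group $M=Z_G(s)$ is connected, and the morphism
$$
G\times^M\U(M)\to V_s \ , \ (g,(u,w))\mapsto g.(u,sw)
$$
is bijective. By Theorem~\ref{main}, its source has $N([M,M])$ components, all
of dimension $n-\dim Z(M)$. So $V_s$ has $N(M)$ components of dimension $n$ if
$s$ is isolated, and none otherwise.
\end{proof}

Let $I$ be the set of conjugacy classes of pairs $(u,\varphi)$, where $u$ is
unipotent and $\varphi$ is an irreducible character of $A(u)$. Let $J$ be the
set of conjugacy classes of cuspidal data in the sense of Lusztig \cite{L2}.
Such a datum $j$ consists of a Levi subgroup $L$ and a cuspidal local system on
a unipotent class of $L$. The group $W_j=N_G(L)/L$ acts as a reflection group
on the cocharacters of $Z(L)^\circ$ \cite[9.2]{L2}. We denote by
$\varepsilon(W_j)$ the number of its {\it elliptic} conjugacy classes, that is,
those whose elements fix no non-zero cocharacter. The generalized Springer
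correspondence \cite[6.5]{L2} identifies $I$ with the set of pairs $(j,\psi)$,
where $j\in J$ and $\psi$ is an irreducible character of $W_j$.

Let $F$ be a split Frobenius endomorphism of $G$ relative to $\mathbb{F}_q$.
After replacing $q$ by a power, we may assume the following. Each unipotent
class has an $F$-fixed representative $u$, on whose group $A(u)$ the map $F$
acts trivially. Each $j\in J$ has an $F$-stable representative with $L$
standard. The unipotent classes of $G^F$ then have representatives $u_c$,
indexed by the conjugacy classes of pairs $(u,c)$.

Define block diagonal matrices $\Lambda$ and $\Omega$, indexed by $I$, by
$$
\Lambda_{(u,\varphi),(u,\varphi')}=
\sum_{c}\frac{\varphi(c)\overline{\varphi'(c)}}{|Z_G(u_c)^F|} \ , \quad
\Omega_{(j,\psi),(j,\psi')}=
\sum_{w}\frac{\psi(w)\psi'(w)}{|Z_{W_j}(w)|\det(q-w)} \ ,
$$
where $c$ and $w$ run over the conjugacy classes of $A(u)$ and $W_j$. We need
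the following form of the orthogonality relations for generalized Green
functions. It is proved in \cite[24.2--24.4]{L3} under a restriction on $p$,
which is removed by the cleanness theorem of \cite{L4}.

\begin{theorem}[Lusztig]\label{green}
There is a matrix $P$ with integer entries, unitriangular for a suitable order
on $I$, such that
$$
{}^tP\,D_1\Lambda D_2\,P=D_3\Omega D_4 ,
$$
where the $D_i$ are diagonal matrices whose diagonal entries are products of
roots of unity and powers of $q^{1/2}$.
\end{theorem}

\begin{theorem}\label{count}
With the notations above,
$$
\sum_s N(Z_G(s))=e(G)=\sum_{j\in J}\varepsilon(W_j),
$$
where $s$ runs over the isolated semisimple elements up to conjugacy.
\end{theorem}
\begin{proof}
By Lemma~\ref{isolated}, only the second equality remains. Fix a prime
$\ell\neq p$ which is larger than $2^{\operatorname{rk}G}$, than $|W|$ and than
all the $|A(u)|$. Replacing $q$ by a power, we may assume that
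$q\equiv1\pmod\ell$. We may also assume that, for each representative $u$ and
$H=Z_G(u)$, the group $B_H$ of Section~\ref{elliptic} is $F$-stable and the
torus $T_H$ is split.
\vskip0.5em

1. Let $R$ be the localization of the ring of algebraic integers at a maximal
ideal containing $\ell$. The matrices $P$ and $D_i$ are invertible over $R$. So
are the character tables of the groups $A(u)$ and $W_j$, whose orders are prime
to $\ell$. On taking inverses in Theorem~\ref{green}, we find that the diagonal
matrices
$$
\operatorname{diag}\bigl(|Z_G(u_c)^F|\bigr)_{(u,c)}
\quad\mbox{and}\quad
\operatorname{diag}\bigl(\det(q-w)\bigr)_{(j,w)}
$$
are equivalent over $R$. They have therefore the same rank over the residue
field. Thus the two diagonals have the same number of entries prime to $\ell$.
\vskip0.5em

2. We have $\det(q-w)\equiv\det(1-w)\pmod\ell$, and
$|\det(1-w)|\leq2^{\operatorname{rk}G}<\ell$. So $\det(q-w)$ is prime to $\ell$
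exactly when $w$ is elliptic.
\vskip0.5em

3. Let $v\in c$ normalize $B_H$, and let $\gamma$ be the induced automorphism
of $T_H$. We have $Z_G(u_c)^F\simeq H^{F'}$, where $F'(h)=vF(h)v^{-1}$. The
group $B_H$ is $F'$-stable, and $|B_H^{F'}|$ is the product of
$|\det(q\gamma-1)|$ and a power of $q$.

If $(u,c)$ is not elliptic, then $\ell$ divides $\det(q\gamma-1)$, and hence
$|H^{F'}|$. If $(u,c)$ is elliptic, then $\det(q\gamma-1)$ is prime to $\ell$
as in step 2. In this case $H^\circ=B_H$, so the index of $B_H^{F'}$ in
$H^{F'}$ divides $|A(u)|$, and $|H^{F'}|$ is prime to $\ell$.
\vskip0.5em

The equality of step 1 is therefore the required one.
\end{proof}

In Theorem~\ref{count}, the central elements contribute $|Z(G)|\,N(G)$, and the
other terms involve groups of smaller dimension. So the formula determines
$N(G)$ by induction.

\section{Explicit computations}\label{computations}

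Let $\mathsf{P}(m)$ be the number of partitions of $m$, with $\mathsf{P}(0)=1$
and $\mathsf{P}(m)=0$ for $m<0$. Let $\mathsf{P}_{\mathrm{ev}}(m)$ be the
number of partitions of $m$ with an even number of parts. We use three
classifications.
\vskip1em

$\bullet$ {\it Elliptic classes} \cite{C1}. We have $\varepsilon=1$ for the
trivial group and in type $A_m$, $\varepsilon=\mathsf{P}(m)$ in type $B_m$, and
$\varepsilon=\mathsf{P}_{\mathrm{ev}}(m)$ in type $D_m$. In types $G_2$, $F_4$,
$E_6$, $E_7$, $E_8$, the values are $3$, $9$, $5$, $12$, $30$.
\vskip1em

$\bullet$ {\it Isolated elements.} Their classes correspond to the vertices of
the fundamental alcove whose order modulo the coroot lattice is prime to $p$.
The type of the centralizer is obtained by deleting the corresponding node from
the extended Dynkin diagram.
\vskip1em

$\bullet$ {\it Cuspidal data.} These are listed in \cite{L2}. See also
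\cite{LSp} for the classical groups and \cite{Spa} for the exceptional groups.

\begin{corollary}\label{values}
Let $G$ be simple and $p$ bad for $G$. In the classical types, where $p=2$, we
have
$$
N(B_m)=N(C_m)=\sum_{i\geq0}\mathsf{P}(m-i^2-i) \ , \quad
N(D_m)=\mathsf{P}_{\mathrm{ev}}(m)+\sum_{i\geq1}\mathsf{P}(m-4i^2).
$$
In the exceptional types, $N(G)$ is given by the last column of Table 1.
\end{corollary}
\begin{proof}
In the classical types, the order of every vertex is a power of $2$. So the
only isolated element is $1$, and $N(G)=e(G)$. In types $B_m$ and $C_m$, there
is one cuspidal datum for each $i\geq0$ with $i^2+i\leq m$, and $W_j$ has type
$B_{m-i^2-i}$. In type $D_m$, there is the datum with $W_j=W$, and one datum
for each $i\geq1$ with $4i^2\leq m$, for which $W_j$ has type $B_{m-4i^2}$.
Theorem~\ref{count} gives the two formulas.

For the exceptional types, Table 1 lists the groups $W_j$ and the centralizers
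of the isolated elements in the simply connected group. A prefix $a\times$
indicates a multiplicity, and $1$ is the trivial group.

When $p$ is good for a simple factor of a centralizer, the value of $N$ for
this factor is its number of distinguished classes (Remark~\ref{good}). This
number is $1$ in type $A$, and it is $2,2,2,3,5,3,6$ in types $B_4$, $C_3$,
$D_5$, $D_6$, $D_8$, $E_6$, $E_7$ respectively \cite[5.9]{C2}. The remaining
factors are covered by earlier rows of the table. For example, in type $E_8$
with $p=3$, the formula reads
$$
N(E_8)+9+5+2+1+1=30+2\cdot3+3,
$$
whence $N(E_8)=21$. The other rows are obtained in the same way.
\end{proof}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|l|c|}
\hline
$G$ & $p$ & groups $W_j$ & $e(G)$ & centralizers $Z_G(s)$ & $N(G)$\\
\hline
$G_2$ & 2 & $G_2,\ 2\times1$ & 5 & $G_2,\ A_2$ & 4\\
      & 3 & $G_2,\ 3\times1$ & 6 & $G_2,\ A_1^2$ & 5\\
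\hline
$F_4$ & 2 & $F_4,\ B_2,\ 5\times1$ & 16 & $F_4,\ A_2^2$ & 15\\
      & 3 & $F_4,\ 3\times1$ & 12 & $F_4,\ B_4,\ C_3A_1,\ A_3A_1$ & 7\\
\hline
$E_6$ & 2 & $E_6,\ A_2,\ 2\times G_2,\ 4\times1$ & 16 &
$3\times E_6,\ A_2^3$ & 5\\
      & 3 & $E_6,\ 2\times1$ & 7 & $E_6,\ A_5A_1$ & 6\\
\hline
$E_7$ & 2 & $E_7,\ B_3,\ 2\times1$ & 17 & $E_7,\ A_5A_2$ & 16\\
      & 3 & $E_7,\ F_4,\ 2\times A_1,\ 3\times1$ & 26 &
$2\times E_7,\ 2\times D_6A_1,$ & 9\\
      &   & & & $A_7,\ A_3^2A_1$ & \\
\hline
$E_8$ & 2 & $E_8,\ F_4,\ 2\times A_1,\ 5\times1$ & 46 &
$E_8,\ E_6A_2,\ A_8,\ A_4^2$ & 39\\
      & 3 & $E_8,\ 2\times G_2,\ 3\times1$ & 39 &
$E_8,\ E_7A_1,\ D_8,\ D_5A_3,$ & 21\\
      &   & & & $A_7A_1,\ A_4^2$ & \\
      & 5 & $E_8,\ 5\times1$ & 35 & $E_8,\ E_7A_1,\ D_8,\ E_6A_2,$ & 16\\
      &   & & & $D_5A_3,\ A_8,\ A_7A_1,\ A_5A_2A_1$ & \\
\hline
\end{tabular}

\medskip Table 1
\end{center}

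\begin{remark}
These values can be compared with Theorem~\ref{main} by using the centralizers
given in \cite{LS}. In type $G_2$ with $p=2$, the two distinguished classes
have component groups $\mathbb{Z}/2$ and $S_3$, and they contribute $2+2$
components. With $p=3$, there are three distinguished classes, with component
groups $\mathbb{Z}/3$, $\mathbb{Z}/2$ and $1$, and they contribute $3+1+1$
components.

Classes which are not distinguished can also contribute. In $\mathrm{Sp}_6$
with $p=2$, the centralizer of an element $u$ with Jordan blocks $(3,3)$ has
reductive quotient $\mathrm{O}_2$. Its non-identity component gives one of the
four components of $\U(G)$.
\end{remark}

\section{A final remark}\label{final}

Let $G$ be simple, $p$ bad, and $u$ regular unipotent. Then $Z_G(u)^\circ$ is
unipotent, and by a theorem of Springer \cite{Sp}, the image $\bar u$ of $u$ in
$A(u)$ is non-trivial. So $C(u,1)$ and $C(u,\bar u)$ are distinct components
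lying over the same class, and the automorphism $(x,y)\mapsto(x,xy)$ of $\U(G)$
sends the first to the second. Thus the natural action of
$\mathrm{GL}_2(\mathbb{Z})$ on commuting pairs permutes the components
non-trivially. In a Lie algebra, the corresponding group is the connected group
$\mathrm{GL}_2(k)$, which fixes every component, and this is the first step of
the proof in \cite{Pr}.

Our method does not settle the problem for the Lie algebra $\g$ in bad
characteristic. The centralizer of a nilpotent element $x$ in $\g$ may then be
larger than $\Lie Z_G(x)$, so the analogue of Lemma~\ref{cover} fails.

\end{document}
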